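\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\DD{\mathbb{D}}
\newcommand\HH{\mathbb{H}}
\newcommand\R{\mathbb{R}}
\newcommand\kk{\Bbbk}
\newcommand\fa{\mathfrak{a}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fgl{\mathfrak{gl}}
\newcommand\fS{\mathfrak{S}}
\newcommand\Cl{\mathrm{Cl}}
\newcommand\op{\mathrm{op}}
\newcommand\rd{\textup{red}}
\newcommand\smod{\textup{-smod}}
\newcommand\sF{\mathsf{F}}
\newcommand\sG{\mathsf{G}}
\newcommand\go{\mathsf{I}}
\newcommand\Brauer{\mathcal{B}}
\newcommand\OB{\mathcal{OB}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\flip}{flip}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RP}{Re}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
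\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{eg}[theo]{Example}

\numberwithin{equation}{section}
\setenumerate[1]{label=(\alph*)}

\begin{document}

\title[The first fundamental theorem for real supergroups]{A uniform proof of the first fundamental theorem for real supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    We give a short proof of the theorems of Samchuck-Schnarch and Savage that the oriented and unoriented incarnation superfunctors attached to real division superalgebras are full. The proof treats all division superalgebras at once. It does not assume the first fundamental theorems for the complex general linear, isomeric, orthosymplectic, and periplectic supergroups, which are among its special cases. The main step is to show that an invariant functional, composed with a tensor power of the binomial series $\sqrt{1+tx}$, is a polynomial in $t$.
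\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A first fundamental theorem of invariant theory says that the invariant multilinear forms on the natural module of a classical group are built from the obvious pairings. In categorical terms, a functor from a category of Brauer diagrams to the category of modules is full. Over the complex numbers, there are such theorems for four families of supergroups:
\begin{enumerate}
    \item the \emph{general linear} supergroups \cite[\S8.3]{CW12};
    \item the \emph{isomeric} (or queer) supergroups \cite[Th.~4.1]{BCK19};
    \item the \emph{orthosymplectic} supergroups \cite{LZ17,DLZ18};
    \item the \emph{periplectic} supergroups \cite{DLZ18,CE21}.
\end{enumerate}
Their invariant-theoretic forms go back to Sergeev; see \cite{Ser01}.

Samchuck-Schnarch and Savage \cite{SS24} extended these results to the real forms of all four families. They defined supercategories of Brauer diagrams whose strands carry elements of a real division superalgebra $\DD$, together with \emph{incarnation superfunctors}
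\begin{align*}
    \sG_{m|n} &\colon \OB_\R(\DD^\op;m-n) \to \fgl(m|n,\DD)\smod_\R,
    \\
    \sF_\Phi &\colon \Brauer_\R^\sigma(\DD;\nu(m-n)) \to G(\Phi)\smod_\R.
\end{align*}
For the first, $\DD$ is central. For the second, $\DD$ is one of $\R$, $\C$, $\HH$, $\Cl(\C)$, and $\Phi$ is the real part of a nondegenerate superhermitian form on $\DD^{m|n}$ of parity $\sigma$ and symmetry sign $\nu$. Their main theorems \cite[Ths.~6.10, 10.5]{SS24} state that both superfunctors are full. The proofs compare the complexified diagram categories with the complex ones, using basis theorems and, in the unoriented setting, separate real, complex, and quaternionic arguments. They then invoke the four theorems above. The proof of the last two of these in \cite{DLZ18} rests in turn on faithfully flat descent for superschemes, extension of functions across codimension two, and the theorem for the general linear supergroup.

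The purpose of this note is to replace this whole chain by one elementary argument. We prove a first fundamental theorem for the isometries of a form that supercommute with a semisimple superalgebra (Theorem~\ref{FFT}). Fullness of both superfunctors follows directly (Theorems~\ref{unoriented} and~\ref{oriented}), and it does so for every semisimple superalgebra over $\R$ or $\C$. We use Wedderburn theory and the inverse function theorem. We do not use any earlier first fundamental theorem, Schur--Weyl duality, a basis theorem for diagrams, or a classification of division superalgebras or forms. From \cite{SS24} we take only the construction of the superfunctors.

Let us describe the argument. Suppose $f$ is an invariant functional on $V^{\otimes 2d}$, and $x$ is a self-adjoint operator. We show that the power series
\[
    f \circ \big( \sqrt{1+tx} \big)^{\otimes 2d}
\]
is a polynomial in $t$ of degree at most $d$ (Proposition~\ref{terminate}). For diagonal $x$, this is because reflections change the signs of the square roots of the eigenvalues, so that only even powers of these square roots occur. In the super setting, a generic $x$ is only block diagonal. However, each block has at most one odd parameter (Lemma~\ref{blocks}). This parameter can contribute at most a simple pole in the corresponding square root, and the same change of sign rules out a simple pole. It follows that $f \circ g^{\otimes 2d}$ is a polynomial in $g^\dagger g$. We finish by substituting for $g^{\otimes 2d}$ a projection onto the common kernel of all diagrams.

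The strategy of proving that $f \circ g^{\otimes 2d}$ is a polynomial in $g^\dagger g$, starting from polar decomposition and square roots, is due to Atiyah, Bott, and Patodi \cite[App.~I]{ABP73} for the orthogonal group. It was carried over to supergroups by Lehrer and Zhang \cite{LZ17}, who work with Grassmann coefficients as we do, and by Deligne, Lehrer, and Zhang \cite{DLZ18}. These papers are the closest to ours. Our reduction to block diagonal elements is the density argument familiar from Chevalley's restriction theorem, the final projection comes from the usual proof of the double centralizer theorem, and the description of classical groups by algebras with involution is due to Weil \cite{Wei60}. What we believe to be new is the proof of polynomiality in Lemma~\ref{blocks} and Proposition~\ref{terminate}, which replaces the supergeometry and is the same for all types.

As in the definition of a Harish-Chandra superpair in \cite[\S3.6]{SS24}, the reduced group of $G(\Phi)$ is an \emph{algebraic} group. Appendix~\ref{app:real} shows that it may be replaced by its group of real points except in one quaternionic family, where fullness can then fail.

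\section{Superalgebras with an adjoint}

In this section we fix notation and prove the one structural fact that we need. The ground field is $\C$.

\subsection{Conventions}

Superspaces and superalgebras are finite dimensional, and $\bar{v}$ is the parity of a homogeneous element $v$. Tensor products obey the Koszul sign rule. In particular, $\End(V)^{\otimes r} = \End(V^{\otimes r})$ as superalgebras, and $\fS_r$ acts on $V^{\otimes r}$ through the maps $\flip(v \otimes w) = (-1)^{\bar{v}\bar{w}} w \otimes v$. We write $X_{(i)}$ for $X \in \End(V)$ acting on the $i$-th factor of $V^{\otimes r}$. The symbol $\tr$ denotes the \emph{ordinary} trace on $V$, not the supertrace.

We call a superalgebra \emph{semisimple} if its underlying algebra is. We use the following parts of Wedderburn theory; see \cite[\S12.2]{Kle05} or \cite[\S3.1]{ChW12}. Tensor products of semisimple superalgebras are semisimple. A supermodule over a semisimple superalgebra is completely reducible, and its endomorphism superalgebra is semisimple. Finally, the \emph{trace form} $\tr(XY)$ is nondegenerate on any semisimple subalgebra of $\End(V)$, since its radical is an ideal consisting of nilpotent elements.

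\subsection{The supergroup of a form\label{subsec:setup}}

Let $V$ be a superspace, and let $\Phi \colon V \otimes V \to \C$ be a nondegenerate form, even or odd, with $\Phi \circ \flip = \pm \Phi$. The \emph{adjoint} of $X \in \End(V)$ is defined by $\Phi \circ (1 \otimes X) = \Phi \circ (X^\dagger \otimes 1)$. Then
\begin{gather}
    (X^\dagger)^\dagger = X,\qquad
    (XY)^\dagger = (-1)^{\bar{X}\bar{Y}} Y^\dagger X^\dagger,\qquad
    \tr(X^\dagger) = \tr(X),
    \label{adjoint}
    \\
    \Phi \circ (X \otimes Y) = \Phi \circ (1 \otimes X^\dagger Y).
    \label{slide}
\end{gather}
(For the traces, note that $X^\dagger$ is a transpose of $X$ if $X$ is even, and that odd operators are traceless.)

Fix a semisimple unital subsuperalgebra $R \subseteq \End(V)$ with $R^\dagger = R$, and let
\[
    E = \{ X \in \End(V) : Xa = (-1)^{\bar{X}\bar{a}} aX \text{ for all } a \in R \}
\]
be its supercommutant. It is semisimple and stable under $\dagger$. Thus $E = S \oplus \fg$, where
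\[
    S = \{ X \in E : X^\dagger = X \},\qquad
    \fg = \{ X \in E : X^\dagger = -X \}.
\]
The supergroup of interest is the pair $G = (G_\rd,\fg)$, with $G_\rd = \{u \in E_0 : u^\dagger u = 1\}$. A functional $f$ on $V^{\otimes r}$ is \emph{invariant} if
\[
    f \circ u^{\otimes r} = f
    \quad \text{and} \quad
    f \circ (X_{(1)} + \dotsb + X_{(r)}) = 0
    \qquad \text{for all } u \in G_\rd,\ X \in \fg.
\]

\subsection{Self-adjoint idempotents}

Write $1 = e_1 + \dotsb + e_l$ as a sum of nonzero orthogonal idempotents in $S_0$, with $l$ as large as possible.

\begin{lem} \label{blocks}
    For $1 \le k \le l$, we have $e_k S_0 e_k = \C e_k$ and $\dim e_k S_1 e_k \le 1$.
\end{lem}

\begin{proof}
    The superalgebra $e_k E e_k$ is stable under $\dagger$, and its trace form is nondegenerate. We rename it $E$, write $1$ for its unit $e_k$, and set $\tau = \tr/\tr(e_k)$. By maximality of $l$, the only idempotents in $S_0$ are now $0$ and $1$. For the trace form, we have $E_0 \perp E_1$, and \eqref{adjoint} gives $S_0 \perp \fg_0$ and $S_1 \perp S_1$.

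    The spectral projections of $s \in S_0$ are polynomials in $s$, so they lie in $S_0$. Hence $s$ has a single eigenvalue on $e_k V$, and $\tau(s^2) = \tau(s)^2$. Polarizing gives $\tau(ss') = \tau(s)\tau(s')$ for $s,s' \in S_0$. So $s - \tau(s)$ is orthogonal to $S_0$, hence to all of $E$, and is therefore zero. Thus $S_0 = \C$.

    For $y,y' \in S_1$ and $z \in \fg_1$, both $yy'-y'y$ and $yz+zy$ lie in $S_0$, by \eqref{adjoint}. Taking traces, we get
    \[
        yy' = y'y
        \qquad \text{and} \qquad
        yz + zy = 2\tau(yz).
    \]
    Suppose $\dim S_1 \ge 2$, and take a nonzero $y \in S_1$. Since $S_1 \perp S_1$, there exists $z \in \fg_1$ with $yz+zy=1$. Choose a nonzero $y' \in S_1$ with $\tau(y'z)=0$. Then $y'$ commutes with $y$ and anticommutes with $z$. So it anticommutes with $yz+zy=1$, which is absurd.
\end{proof}

\section{The first fundamental theorem}

In this section we determine the invariant functionals on $V^{\otimes r}$, in the setting of Section~\ref{subsec:setup}. There are no nonzero ones for odd $r$, because $-1 \in G_\rd$. So we assume that $r=2d$. The homogeneous components of an invariant functional are invariant, and we fix a homogeneous invariant functional $f$.

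\subsection{Grassmann coefficients}

Let $\Lambda$ be the Grassmann algebra on odd generators $\theta_1,\dotsc,\theta_r$. For a superspace $M$, set $M(\Lambda) = (\Lambda \otimes M)_0$. We extend linear maps $\Lambda$-linearly, using the sign rule. Then $E(\Lambda) = S(\Lambda) \oplus \fg(\Lambda)$ is an ordinary finite-dimensional complex algebra, and $(gh)^\dagger = h^\dagger g^\dagger$ for $g,h \in E(\Lambda)$. The algebra homomorphisms $g \mapsto g_{(i)}$ from $E(\Lambda)$ to $E^{\otimes r}(\Lambda)$ have commuting images, so the map
\[
    g \mapsto g^{\otimes r} := g_{(1)} \dotsm g_{(r)}
\]
is multiplicative. Define
\[
    F \colon E(\Lambda) \to \Lambda \otimes (V^{\otimes r})^*,\qquad
    F(g) = f \circ g^{\otimes r}.
\]
This is a homogeneous polynomial map of degree $r$ between complex vector spaces. Since $f$ is invariant and $(\exp z)^{\otimes r} = \exp(z_{(1)} + \dotsb + z_{(r)})$, we have
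\begin{equation} \label{leftinv}
    F(ug) = F(g)
    \qquad \text{if } u \in G_\rd \text{ or } u \in \exp \fg(\Lambda).
\end{equation}

\subsection{The square root series}

For $x \in S(\Lambda)$, let $\sqrt{1+tx} = \sum_{j \ge 0} \binom{1/2}{j} t^j x^j$. This is the unique element of $E(\Lambda)[[t]]$ with constant term $1$ and square $1+tx$. Write
\[
    F \big( \sqrt{1+tx} \big) = \sum_{j \ge 0} H_j(x) t^j.
\]
Each $H_j$ is a homogeneous polynomial map of degree $j$ on $S(\Lambda)$.

\begin{prop} \label{terminate}
    We have $H_j = 0$ for all $j > d$.
\end{prop}

\begin{proof}
    First suppose that $x$ lies in $\fa := \bigoplus_k e_k S(\Lambda) e_k$. By Lemma~\ref{blocks},
    \[
        x = \sum_{k=1}^l (\lambda_k e_k + n_k),\qquad
        n_k = \xi_k \otimes y_k,
    \]
    for some $\lambda_k \in \Lambda_0$, $\xi_k \in \Lambda_1$, and $y_k \in e_k S_1 e_k$. For commuting indeterminates $c_1,\dotsc,c_l$, set
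    \[
        g(c,t) = \sum_{k=1}^l \Big( c_k e_k + \frac{t}{2c_k}\, n_k \Big).
    \]
    Since $\xi_k^2=0$, we have $g(c,t)^2 = \sum_k (c_k^2 e_k + t n_k)$. Therefore the substitution $c_k = \sqrt{1+t\lambda_k}$ turns $g(c,t)$ into $\sqrt{1+tx}$. Now $F(g(c,t))$ is a polynomial in $t$ and the $c_k^{\pm 1}$ with the following properties.
    \begin{enumerate}
        \item Every exponent of $c_k$ is at least $-1$. Indeed, a term of $g(c,t)^{\otimes r}$ that involves $n_k$ twice contains the factor $\xi_k^2=0$.
        \item Every exponent of $c_k$ is even. Indeed, changing the sign of $c_k$ multiplies $g(c,t)$ on the left by $1-2e_k \in G_\rd$, and \eqref{leftinv} applies.
        \item It is homogeneous of degree $2d$, if each $c_k$ has degree one and $t$ has degree two.
    \end{enumerate}
    So $F(g(c,t))$ is a polynomial of degree at most $d$ in $c_1^2,\dotsc,c_l^2,t$. Substituting $c_k^2 = 1+t\lambda_k$ gives a polynomial in $t$ of degree at most $d$. Thus $H_j$ vanishes on $\fa$ for $j>d$.

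    For $u \in \exp \fg(\Lambda)$, it follows from \eqref{leftinv} that $H_j(uxu^{-1}) = H_j(x) \circ (u^{-1})^{\otimes r}$. Hence, for $j>d$, the polynomial $H_j$ vanishes on the image of
    \[
        \fg(\Lambda) \times \fa \to S(\Lambda),\qquad
        (z,x) \mapsto \exp(z)\, x \exp(-z).
    \]
    Let $x_0 = \sum_k k e_k$. The differential of this map at $(0,x_0)$ is $(z,x) \mapsto [z,x_0] + x$. It is surjective, since any $y \in S(\Lambda)$ is obtained from
    \[
        z = \sum_{i \ne k} \frac{e_i y e_k}{k-i} \in \fg(\Lambda)
        \qquad \text{and} \qquad
        x = \sum_k e_k y e_k \in \fa.
    \]
    So the image contains a nonempty open set, and $H_j=0$.
\end{proof}

\begin{cor} \label{gram}
    For all $g \in E(\Lambda)$, we have $F(g) = H_d(g^\dagger g)$.
\end{cor}

\begin{proof}
    The map $(z,x) \mapsto \exp(z) \sqrt{1+x}$, defined near the origin of $\fg(\Lambda) \times S(\Lambda)$, has bijective differential $(z,x) \mapsto z + x/2$ there. So every $g$ close to $1$ has this form, with $x = g^\dagger g - 1$. By \eqref{leftinv} and Proposition~\ref{terminate},
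    \[
        F(g) = F \big( \sqrt{1+x} \big) = \sum_{j=0}^d H_j(g^\dagger g - 1).
    \]
    The two ends are polynomial in $g$, so they agree for all $g$. Now compare their homogeneous components of degree $2d$.
\end{proof}

\subsection{Spanning the invariants}

Let $\beta = \Phi^{\otimes d} \colon V^{\otimes r} \to \C$, and let $B \subseteq E^{\otimes r}$ be the subalgebra of elements commuting with $\fS_r$.

\begin{lem} \label{annihilate}
    If $b \in B$ satisfies $\beta \circ b = 0$, then $f \circ b = 0$.
\end{lem}

\begin{proof}
    Let $m_k \colon E^{\otimes k} \to E$ be multiplication, with $m_0$ the unit. Define even linear maps $\mu \colon E^{\otimes r} \to E^{\otimes d}$ and $\kappa \colon E^{\otimes d} \to E^{\otimes r}$ by
    \begin{gather*}
        \mu(X_1 \otimes \dotsb \otimes X_r) = X_1^\dagger X_2 \otimes \dotsb \otimes X_{r-1}^\dagger X_r,
        \\
        \kappa = \sum_{k_1 + \dotsb + k_r = d} \binom{1/2}{k_1} \dotsm \binom{1/2}{k_r}\, m_{k_1} \otimes \dotsb \otimes m_{k_r}.
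    \end{gather*}
    Then $\mu(g^{\otimes r}) = (g^\dagger g)^{\otimes d}$ and $H_d(x) = f \circ \kappa(x^{\otimes d})$. So Corollary~\ref{gram} says that
    \begin{equation} \label{factor}
        f \circ b = f \circ \kappa(\mu(b))
    \end{equation}
    when $b = g^{\otimes r}$, $g \in E(\Lambda)$. Given homogeneous $X_1,\dotsc,X_r \in E$, take $g = \sum_i t_i \eta_i \otimes X_i$ with $t_i \in \C$, where $\eta_i = 1$ if $X_i$ is even and $\eta_i = \theta_i$ if $X_i$ is odd. The coefficient of $t_1 \dotsm t_r$ in $g^{\otimes r}$ is
    \[
        \pm \eta_1 \dotsm \eta_r \otimes \sum_{\pi \in \fS_r} \pi (X_1 \otimes \dotsb \otimes X_r) \pi^{-1}.
    \]
    Since $\eta_1 \dotsm \eta_r \ne 0$ and these sums span $B$, equation \eqref{factor} holds for all $b \in B$.

    On the other hand, \eqref{slide} gives $\beta \circ b = \iota(\mu(b))$, where
    \[
        \iota(Z_1 \otimes \dotsb \otimes Z_d) = \beta \circ (1 \otimes Z_1 \otimes \dotsb \otimes 1 \otimes Z_d).
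    \]
    The map $\iota$ is injective because $\Phi$ is nondegenerate. Thus $\beta \circ b = 0$ forces $\mu(b)=0$, and then $f \circ b = 0$ by \eqref{factor}.
\end{proof}

\begin{theo} \label{FFT}
    The space of invariant functionals on $V^{\otimes r}$ is zero if $r$ is odd. If $r=2d$, it is spanned by
    \begin{equation} \label{diagrams}
        \Phi^{\otimes d} \circ (a_1 \otimes \dotsb \otimes a_r) \circ \pi,\qquad
        a_1,\dotsc,a_r \in R,\quad \pi \in \fS_r.
    \end{equation}
\end{theo}

\begin{proof}
    The functionals \eqref{diagrams} are invariant, by \eqref{slide} and the definition of $E$. Let $K \subseteq V^{\otimes r}$ be their common kernel. It is a graded subspace, stable under $R^{\otimes r}$ and $\fS_r$. Since $R^{\otimes r}$ is semisimple, there is an even projection onto $K$ that commutes with $R^{\otimes r}$. It lies in the supercommutant of $R^{\otimes r}$, which is $E^{\otimes r}$. Averaging its conjugates under $\fS_r$ gives a projection $p \in B$ onto $K$.

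    We have $\beta \circ p = 0$, so $f \circ p = 0$ by Lemma~\ref{annihilate}. Thus $f$ vanishes on the common kernel of the functionals \eqref{diagrams}, and is therefore a linear combination of them.
\end{proof}

\section{The incarnation superfunctors}

In this section we deduce the fullness theorems. Let $\kk \in \{\R,\C\}$, let $A$ be a semisimple $\kk$-superalgebra, and let $V$ be a right $A$-supermodule. For $a \in A$, set $\rho_a(v) = (-1)^{\bar{a}\bar{v}} va$. The operators $\rho_a$ form a semisimple subsuperalgebra $\rho(A) \subseteq \End_\kk(V)$, whose supercommutant is $\End_A(V)$. If $\kk=\R$, then the complexification $\rho(A)^\C$ is also semisimple, with supercommutant $\End_A(V)^\C$.

Every real division superalgebra is an admissible choice of $A$. Indeed, its Jacobson radical is stable under the parity automorphism, hence graded, and so is zero because nonzero homogeneous elements are invertible.

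\subsection{The unoriented superfunctor}

Let $\diamond$ be an anti-involution of $A$, and let $\Phi$ be a nondegenerate $\kk$-bilinear form on $V$ of parity $\sigma$ that is \emph{$(\nu,\diamond)$-supersymmetric}. In our notation, this means that
\[
    \Phi \circ \flip = \nu \Phi
    \qquad \text{and} \qquad
    \rho_a^\dagger = \rho_{a^\diamond}
    \quad \text{for all } a \in A,
\]
where $\nu \in \{\pm 1\}$. The Harish-Chandra superpair $G(\Phi)$ consists of the algebraic $\kk$-group $G_\rd(\Phi)$ defined in $\End_A(V)_0$ by the equation $u^\dagger u = 1$, and the Lie superalgebra $\fg(\Phi) = \{X \in \End_A(V) : X^\dagger = -X\}$.

The monoidal supercategory $\Brauer_\kk^\sigma(A,\diamond)$ of \cite[Def.~9.1]{SS24} is generated by an object $\go$, a crossing, a cup and a cap of parity $\sigma$, and a token on $\go$ for each $a \in A$. The only relations we need are the zigzag relations, up to sign, between the cup and the cap. The monoidal superfunctor
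\[
    \sF_\Phi \colon \Brauer_\kk^\sigma(A,\diamond) \to G(\Phi)\smod_\kk
\]
of \cite[Th.~10.1]{SS24} sends $\go$ to $V$, the crossing to $\nu \flip$, the cap to $\Phi$, and the token labelled $a$ to $\rho_{a^\diamond}$. When $V=A^{m|n}$, it factors through the quotient $\Brauer_\kk^\sigma(A,\diamond;\nu(m-n))$ in which closed loops are evaluated. Passing to this quotient does not change the image.

\begin{theo} \label{unoriented}
    The superfunctor $\sF_\Phi$ is full.
\end{theo}

\begin{proof}
    Bending strands with cups and caps identifies morphisms $\go^{\otimes r} \to \go^{\otimes s}$ with morphisms from $\go^{\otimes(r+s)}$ to the unit object. The images of the cups and caps do the same in the target, compatibly with $\sF_\Phi$. So it suffices to show that every $f \in \Hom_{G(\Phi)}(V^{\otimes r},\kk)$ lies in the image.

    If $\kk=\C$, then Theorem~\ref{FFT}, with $R=\rho(A)$, expresses $f$ as a linear combination of the functionals
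    \[
        \Phi^{\otimes d} \circ (\rho_{a_1} \otimes \dotsb \otimes \rho_{a_r}) \circ \pi,\qquad
        a_i \in A,\ \pi \in \fS_r.
    \]
    These are images of composites of crossings, tokens, and caps. If $\kk=\R$, then $f^\C$ is invariant under $\fg(\Phi)^\C$ and the complex points of $G_\rd(\Phi)$. Theorem~\ref{FFT}, with $R=\rho(A)^\C$, expresses $f^\C$ as a complex linear combination of the same real functionals. Restrict to $V^{\otimes r}$ and take real parts.
\end{proof}

Taking $\kk=\R$, $A \in \{\R,\C,\HH,\Cl(\C)\}$, and $V=A^{m|n}$ gives \cite[Th.~10.5]{SS24}, for both parities and both symmetry signs.

\subsection{The oriented superfunctor}

Let $\fgl(V_A)$ be $\End_A(V)$, viewed as a Lie superalgebra. The monoidal supercategory $\OB_\kk(A^\op)$ of \cite[Def.~5.1]{SS24} is generated by mutually dual objects $\uparrow$ and $\downarrow$, with oriented crossings, cups, caps, and tokens. The monoidal superfunctor
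\[
    \sG_V \colon \OB_\kk(A^\op) \to \fgl(V_A)\smod_\kk
\]
of \cite[Th.~6.1]{SS24} sends $\uparrow$ to $V$ and $\downarrow$ to $V^* = \Hom_\kk(V,\kk)$. It sends crossings to flips, the two caps to the evaluation $\ev \colon V^* \otimes V \to \kk$ and to $\ev \circ \flip$, and the token $a^\op$ on $\uparrow$ to $\rho_a$. When $V=A^{m|n}$, it induces the superfunctor $\sG_{m|n}$ on the quotient $\OB_\kk(A^\op;m-n)$, with the same image.

\begin{theo} \label{oriented}
    The superfunctor $\sG_V$ is full.
\end{theo}

\begin{proof}
    As in the previous proof, we may assume that $\kk=\C$, and we need only consider a $\fgl(V_A)$-invariant functional $f$ on $V_1 \otimes \dotsb \otimes V_r$, where each $V_i$ is $V$ or $V^*$.

    Give $W = V \oplus V^*$ the even form $\Psi$ that equals $\ev$ on $V^* \otimes V$, equals $\ev \circ \flip$ on $V \otimes V^*$, and vanishes on the other two summands. Extend operators on $V$ by zero to $W$. Their adjoints are then their transposes on $V^*$, extended by zero. The superalgebra $R = \rho(A) \oplus \rho(A)^\dagger$ is semisimple and stable under $\dagger$, and its supercommutant is $\End_A(V) \oplus \End_A(V)^\dagger$. Hence
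    \[
        \fg = \{X - X^\dagger : X \in \End_A(V)\}
    \]
    is $\fgl(V_A)$, acting on $V \oplus V^*$ in the usual way, and $G_\rd$ is the group of units of $\End_A(V)_0$. This group is connected, being the complement of a hypersurface in a complex vector space. So the extension of $f$ by zero to $W^{\otimes r}$ is invariant.

    By Theorem~\ref{FFT}, this extension is a linear combination of the functionals \eqref{diagrams} for $(W,\Psi,R)$. By \eqref{slide}, the restriction of such a functional to $V_1 \otimes \dotsb \otimes V_r$ is zero or a permutation followed by a tensor product of maps of the form $\ev \circ (1 \otimes \rho_a)$ and $\ev \circ \flip \circ (\rho_a \otimes 1)$. All of these lie in the image of $\sG_V$.
\end{proof}

Taking $\kk=\R$, $A$ a real division superalgebra, and $V=A^{m|n}$ gives \cite[Th.~6.10]{SS24}, without the assumption that $A$ is central.

\begin{rem}
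    The four complex theorems of the introduction are also special cases. Take $\kk=\C$, with $A=\C$ or $A=\Cl(\C)$ in Theorem~\ref{oriented}, and with $A=\C$ and $\sigma=0$ or $\sigma=1$ in Theorem~\ref{unoriented}.
\end{rem}

\appendix

\section{Real points\label{app:real}}

In this appendix we ask whether Theorem~\ref{unoriented} survives when the algebraic group $G_\rd(\Phi)$ is replaced by its Lie group of real points. Nothing above depends on the answer. Let $A=\DD \in \{\R,\C,\HH,\Cl(\C)\}$, with the anti-involution $\star$ of \cite[\S8]{SS24}, which is the usual conjugation on the even part. Let $\Phi = \RP \circ \varphi$ for a nondegenerate superhermitian form $\varphi$ of parity $\sigma$ on $V = \DD^{m|n}$, and set $E = \End_\DD(V)$. If $\DD$ is purely even and $\sigma=0$, then $\varphi$ is hermitian on one of $V_0$, $V_1$ and skew-hermitian on the other.

\begin{prop} \label{realpoints}
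    Exclude the case where $\DD=\HH$, $\sigma=0$, and the skew-hermitian part of $V$ is nonzero. Then $\sF_\Phi$ remains full when $G_\rd(\Phi)$ is replaced by its group of real points.
\end{prop}

\begin{proof}
    Let $\Gamma$ be the group of complex points of $G_\rd(\Phi)$. A functional killed by $\fg(\Phi)$ is fixed by the identity component of $\Gamma$. So it suffices to find a real point in every component of $\Gamma$.

    If $\dagger$ interchanges two complementary central idempotents $e$ and $1-e$ of $E_0^\C$, then $\Gamma$ is isomorphic to the group of units of $eE_0^\C$, which is connected. For $\DD \in \{\C,\Cl(\C)\}$, we can take $e = \frac{1}{2}(1 + \rho_i \otimes \sqrt{-1})$. For $\DD \in \{\R,\HH\}$ and $\sigma=1$, we can take $e$ to be the projection onto $V_0$.

    In the remaining cases, $G_\rd(\Phi)$ is the product of the isometry groups of $V_0$ and $V_1$. A real skew-symmetric form or a quaternionic hermitian form contributes a complex symplectic group to $\Gamma$, and this is connected. A real symmetric form contributes a complex orthogonal group, whose nonidentity component contains a real reflection.
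\end{proof}

The exclusion cannot be dropped.

\begin{eg}
    Let $V=\HH$, with $\varphi(v,w) = v^\star j w$. Then $E=\HH$ acts by left multiplication, and $X^\dagger = j X^\star j^{-1}$. We have $\fg(\Phi) = \R j$, and the real points of $G_\rd(\Phi)$ form the circle $\exp(\R j)$. Left multiplication by $j$ commutes with both. However, it anticommutes with the complex point $i \otimes \sqrt{-1}$ of $G_\rd(\Phi)$, so it is not in the image of $\sF_\Phi$.
\end{eg}

Thus, in the excluded family, \cite[Th.~10.5]{SS24} has to be read as a statement about the algebraic group, as we have done. The elements of determinant $-1$ of the quaternionic orthogonal group that appear in \cite[\S13, \S A.5]{SS24} exist only among its complex points.

\end{document}
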